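\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand\cA{\mathcal{A}}\newcommand\cB{\mathcal{B}}\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}\newcommand\cG{\mathcal{G}}\newcommand\cI{\mathcal{I}}
\newcommand\cU{\mathcal{U}}\newcommand\cW{\mathcal{W}}\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}\newcommand\oh{\mathcal{O}}
\newcommand\FF{\mathbb{F}}\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}\newcommand\ZZ{\mathbb{Z}}
\newcommand\fm{\mathfrak{m}}\newcommand\fq{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sSpec}{\mathcal{S}pec}
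\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Adequate moduli spaces and valuation rings]{Adequate moduli spaces and\\ a valuative criterion for finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Alper's main theorem on adequate moduli spaces. Finiteness over an arbitrary Noetherian base is deduced from a valuative criterion for finite generation. This removes from the proof both the flattening theorem of Raynaud and Gruson and the need to show first that the moduli space is Noetherian. The base change theorem is obtained in all characteristics at once by lifting a power of a linear polynomial. The universal property is proved directly from Zariski's Main Theorem, and for all algebraic spaces, which is the form due to Alper, Hall and Rydh.
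\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background and motivation}
Let a reductive group act on an affine scheme. In positive characteristic, an invariant function on an invariant closed subscheme may have no invariant extension, but one of its powers has one. Alper \cite{alper} made this property the definition of an adequate moduli space and showed that it accounts for the geometry of quotients in invariant theory. Although the definition is elementary, his proof draws on several deep theorems. The aim of this paper is to do without them.

\subsection*{The definition and main properties}

\begin{defn*}[\cite{alper}]
Let $\cX$ be an algebraic stack and $Y$ an algebraic space. An \emph{adequate moduli space} is a quasi-compact, quasi-separated morphism $\phi\colon \cX \to Y$ subject to two axioms.
\begin{enumerate}
\item[(A1)] If $\cA \to \cB$ is a surjection of quasi-coherent $\oh_{\cX}$-algebras and $U$ is an affine scheme \'etale over $Y$, then each element of $(\phi_*\cB)(U)$ has a positive power which lifts to $(\phi_*\cA)(U)$.
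\item[(A2)] Pullback of functions identifies $\oh_Y$ with $\phi_*\oh_{\cX}$.
\end{enumerate}
\end{defn*}

As in the introduction of \cite{alper}, an \emph{adequate homeomorphism} is an integral universal homeomorphism which is an isomorphism in characteristic $0$. We take the last condition to mean that the base change to $\QQ$ is an isomorphism.

\begin{mainthm*}
An adequate moduli space $\phi\colon \cX \to Y$ has the following properties.
\begin{enumerate}
\item It is surjective, universally closed and universally submersive (Theorem \ref{thm-geometry}).
\item For $k$ algebraically closed, points $x_1, x_2 \in \cX(k)$ have the same image in $Y(k)$ exactly when their closures in $\cX \times_{\ZZ} k$ meet (Theorem \ref{thm-geometry}).
\item Its base change along any morphism $Y' \to Y$ of algebraic spaces is the composition of an adequate moduli space $\cX \times_Y Y' \to \widetilde Y$ and an adequate homeomorphism $\widetilde Y \to Y'$ (Proposition \ref{prop-base-change}).
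\item If $\cX$ is of finite type over a locally Noetherian algebraic space $S$, then so is $Y$, and $\phi_*$ preserves coherence (Theorem \ref{thm-finiteness}).
\item Every morphism from $\cX$ to an algebraic space factors uniquely through $\phi$ (Theorem \ref{thm-universal}).
\item Its flat base changes are adequate moduli spaces. Conversely, a morphism which becomes an adequate moduli space after an fpqc base change is one (Proposition \ref{prop-base-change}).
\end{enumerate}
\end{mainthm*}

This is the Main Theorem of \cite{alper}, except that there the target in (5) must be locally separated or Zariski-locally have affine diagonal. Alper, Hall and Rydh removed that restriction \cite[Theorem 3.12]{ahr}. In (4), the morphism $Y \to S$ is the one given by (5), whose proof does not use (4).

Part (3) calls for a caution. In \cite[Definition 3.3.1 and Remark 3.3.2]{alper}, an adequate homeomorphism is asked to be an isomorphism on an open \emph{neighborhood} of each point of characteristic $0$. The two conditions agree for finitely presented morphisms. With the neighborhood condition, (3) is false in general (Example \ref{ex-neighborhood}); it is true when $\phi$ is of finite type and $Y'$ is locally Noetherian (Remark \ref{rem-neighborhood}).

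\subsection*{Comparison with earlier proofs}
The main simplification is in part (4). The proof in \cite{alper} shows that $Y$ is Noetherian and then descends finite type along a universal submersion by means of flattening \cite{rg}. The same descent theorem is used in \cite{adj}. We replace both steps by the following observation (Theorem \ref{thm-criterion}).
\begin{quote}
Let $A$ be an algebra over a Noetherian ring $R$, contained in a field $K$. If between $A$ and each valuation ring of $K$ containing it there is a finitely generated $R$-algebra, then $A$ is finitely generated.
\end{quote}
Its proof is a compactness argument, and its hypothesis is verified by Noether normalization and going-down.

For part (5), the proof in \cite{alper} uses descent of morphisms along submersions \cite{rydh-sub}, together with finite covers by schemes and Chevalley's affineness theorem for non-Noetherian algebraic spaces \cite{rydh-approx}. The proof in \cite{ahr} is an application of a theory of henselian pairs of stacks. We take from \cite{ahr} the strategy of henselizing and finding a section of an \'etale morphism, but we construct the section directly.

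For part (3), Lemma \ref{lem-rings} takes the place of the structure theory of adequate ring maps in \cite[\S 3]{alper}. Parts (1), (2) and (6) were never difficult, and our arguments for them are condensed versions of those in \cite{alper}. No result of \cite{alper}, \cite{adj} or \cite{ahr} is assumed.

\section{Conventions}

As in \cite{alper}, we follow \cite{lmb}, so diagonals of algebraic stacks and spaces are quasi-compact and separated. Hence all morphisms are quasi-separated, and a morphism with quasi-compact source is quasi-compact. A faithfully flat morphism is \emph{fpqc} if each quasi-compact open of the target is the image of a quasi-compact open. Subscripts denote base change, and $\Gamma(\cX)$ stands for $\Gamma(\cX,\oh_{\cX})$. On a quasi-compact stack, global sections of quasi-coherent sheaves commute with direct sums and flat base change.

\subsection{Standard results}
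Besides textbook commutative algebra and routine descent and limit arguments, we use the following facts. The first is needed only for part (4), and the others only for part (5).
\begin{enumerate}
\item[(F1)] If $Z$ is projective over a Noetherian ring $R$, then $\Gamma(Z)$ is a finite $R$-module \cite[III.2.2.1]{ega}.
\item[(F2)] A proper monomorphism is a closed immersion, and a universally closed affine morphism is integral \cite[IV.18.12.6, IV.18.12.8]{ega}.
\item[(F3)] A separated \'etale morphism of schemes of finite type is finite if all its geometric fibers have the same cardinality \cite[IV.18.2.8]{ega}.
\item[(F4)] (Zariski's Main Theorem) A representable, separated, quasi-finite morphism of stacks is an open immersion followed by an integral morphism \cite[Th\'eor\`eme 16.5]{lmb}.
\item[(F5)] The topological space of an algebraic stack is sober \cite[Chapitre 5]{lmb}. In particular, a non-empty quasi-compact stack has a closed point.
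\end{enumerate}

\section{Adequacy for rings}

\subsection{A test for adequate homeomorphisms}
Adjoining a variable before lifting powers is a familiar device; see \cite[\S 3.2]{alper} and \cite{fvdk}. Related binomial identities describe universal homeomorphisms in \cite{rrs}. We need only linear polynomials.

\begin{lem}\label{lem-rings}
Let $\rho\colon A \to B$ be a ring homomorphism such that
\begin{enumerate}
\item[(a)] for each $b \in B$ there is $N>0$ with $(1+bt)^N \in \rho(A)[t]$, and
\item[(b)] for each $a \in \ker\rho$ there is $N>0$ with $(1+at)^N = 1$ in $A[t]$.
\end{enumerate}
Then $\Spec B \to \Spec A$ is an adequate homeomorphism.
\end{lem}

\begin{proof}
The coefficients of $t^N$ give $b^N \in \rho(A)$ and $a^N=0$, so the morphism is integral and surjective. The coefficients of $t$ give $Nb \in \rho(A)$ and $Na=0$, so $\rho \otimes \QQ$ is bijective. If two homomorphisms $u,v$ from $B$ to a field agree on $A$, then $(1+u(b)t)^N = (1+v(b)t)^N$, and $u(b)=v(b)$ by unique factorization. Thus the morphism is also universally injective, and hence a universal homeomorphism.
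\end{proof}

\section{Adequately affine stacks}

\subsection{The definition and its local nature}

\begin{defn}
A quasi-compact algebraic stack $\cX$ is \emph{adequately affine} if, for each surjection $\cA \to \cB$ of quasi-coherent $\oh_{\cX}$-algebras, every global section of $\cB$ has a positive power which lifts to a global section of $\cA$.
\end{defn}

\begin{lem}\label{lem-formal}
\quad
\begin{enumerate}
\item A stack which is affine over an adequately affine stack is adequately affine.
\item Let $\cX$ be a stack over a ring $A$, and let $A \to A'$ be faithfully flat. If $\cX_{A'}$ is adequately affine, then so is $\cX$.
\end{enumerate}
\end{lem}

\begin{proof}
Affine pushforward preserves surjections and global sections, which gives (1). In (2), $\cX$ is quasi-compact. Given a surjection $\cA \to \cB$ and $b \in \Gamma(\cX,\cB)$, the class of some $b^N$ in the cokernel of $\Gamma(\cX,\cA) \to \Gamma(\cX,\cB)$ vanishes after tensoring with $A'$. It is therefore zero.
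\end{proof}

\begin{prop}\label{prop-local}
A morphism $\cX \to Y$ to an algebraic space is quasi-compact and satisfies \textup{(A1)} if and only if $\cX_T$ is adequately affine for every affine scheme $T$ over $Y$.
\end{prop}

\begin{proof}
The condition is clearly sufficient. Conversely, first let $U \to Y$ be \'etale with $U$ affine, and let $j\colon \cX_U \to \cX$ be the projection. The diagonal of $U \times_Y U$ is open and closed. By flat base change, a quasi-coherent algebra $\cA$ on $\cX_U$ is thus a direct factor of $j^*j_*\cA$, functorially in $\cA$. Given a surjection $\cA \to \cB$ on $\cX_U$, let $\cC$ be the image of $j_*\cA \to j_*\cB$. Then $j^*\cC = \cB \times \cC'$ for some $\cC'$. For $b \in \Gamma(\cX_U,\cB)$, apply (A1) to $j_*\cA \to \cC$ and the section $(b,0)$ over $U$. Projecting to the factor $\cA$ gives a lift of a power of $b$. So $\cX_U$ is adequately affine.

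An arbitrary affine $T \to Y$ has an affine \'etale cover $T'$ which maps to such a $U$ over $Y$. Now apply Lemma \ref{lem-formal}(1) to $\cX_{T'} \to \cX_U$ and Lemma \ref{lem-formal}(2) to $T' \to T$.
\end{proof}

In particular, $\cX \to \Spec\Gamma(\cX)$ is an adequate moduli space whenever $\cX$ is adequately affine.

\begin{remark}
The body of \cite{alper} uses a variant of (A1), in which $U$ is smooth over $Y$ and the lift need only exist \'etale-locally on $U$. The variant implies (A1) by the argument of Lemma \ref{lem-formal}(2), and follows from it by Proposition \ref{prop-local}.
\end{remark}

\subsection{Functions and closed subsets}
In this subsection $\cX$ is adequately affine and $A = \Gamma(\cX)$. The use of the Rees algebra in the next proof comes from \cite[Lemma 5.2.1]{alper}.

\begin{lem}\label{lem-functions}
For every $A$-algebra $A'$, the morphism $\Spec\Gamma(\cX_{A'}) \to \Spec A'$ is an adequate homeomorphism.
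\end{lem}

\begin{proof}
Write $A'$ as a quotient of a polynomial algebra $P$ over $A$. The stack $\cX_P$ is adequately affine and $\Gamma(\cX_P)=P$, so we may assume $A'=A/I$. We check the conditions of Lemma \ref{lem-rings}. For (a), lift a power of $1+bt$ along $\oh_{\cX}[t] \to (\oh_{\cX}/I\oh_{\cX})[t]$. For (b), an element of the kernel is represented by some $a \in \Gamma(\cX,I\oh_{\cX})$. Lift a power of $1+at$ along the surjection
$$\oh_{\cX}[t_f : f \in I] \longrightarrow \bigoplus_{n \ge 0} I^n\oh_{\cX}\,t^n, \qquad t_f \mapsto ft.$$
The lift is an element of $A[t_f : f \in I]$. Hence $(1+at)^N \in \bigoplus_n I^nt^n$, so that $(1+at)^N \equiv 1$ modulo $I$.
\end{proof}

\begin{lem}\label{lem-closed}
The morphism $\cX \to \Spec A$ is surjective and universally closed.
\end{lem}

\begin{proof}
For a field $k$ over $A$, Lemma \ref{lem-functions} shows that $\Gamma(\cX_k) \neq 0$. This proves surjectivity. If $\cZ$ is a closed substack of some $\cX_{A'}$, consider
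$$\cZ \longrightarrow \Spec\Gamma(\cZ) \longrightarrow \Spec\Gamma(\cX_{A'}) \longrightarrow \Spec A'.$$
The first arrow is surjective because $\cZ$ is adequately affine. The second is integral because $\cX_{A'}$ is adequately affine, and the third is integral by Lemma \ref{lem-functions}. So the image of $\cZ$ is closed.
\end{proof}

\begin{lem}\label{lem-separate}
If $\cZ_0, \cZ_1 \subseteq \cX$ are disjoint closed substacks, some $f \in A$ restricts to $0$ on $\cZ_0$ and to $1$ on $\cZ_1$. In particular, if $A$ is local, any two non-empty closed substacks meet.
\end{lem}

\begin{proof}
The map $\oh_{\cX} \to \oh_{\cZ_0} \times \oh_{\cZ_1}$ is surjective, and the section $(0,1)$ equals each of its positive powers. If both substacks are non-empty, neither $f$ nor $1-f$ is a unit.
\end{proof}

\section{Adequate moduli spaces}

\subsection{Base change and descent}

\begin{prop}\label{prop-base-change}
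Let $\phi\colon \cX \to Y$ be a morphism to an algebraic space, and let $\phi'\colon \cX' \to Y'$ be its base change along a morphism $g\colon Y' \to Y$ of algebraic spaces.
\begin{enumerate}
\item If $\phi$ is an adequate moduli space and $g$ is flat, then $\phi'$ is one.
\item If $\phi'$ is an adequate moduli space and $g$ is fpqc, then $\phi$ is one.
\item If $\phi$ is an adequate moduli space, then so is $\cX' \to \widetilde Y := \sSpec_{Y'}\phi'_*\oh_{\cX'}$, and $\widetilde Y \to Y'$ is an adequate homeomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Axiom (A1) is preserved by every base change (Proposition \ref{prop-local}) and (A2) by flat base change. This gives (1).

For (2), let $U$ be affine and \'etale over $Y$. Since $g$ is fpqc, there is an affine scheme $U'$, \'etale over $Y' \times_Y U$, with $U' \to U$ faithfully flat. The stack $\cX_{U'}$ is adequately affine with ring of functions $\Gamma(U')$. By Lemma \ref{lem-formal}(2) and faithful flatness, $\cX_U$ is adequately affine with ring of functions $\Gamma(U)$. Thus $\phi$ is quasi-compact and satisfies both axioms.

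By (1) and (2), statement (3) is \'etale-local on $Y$ and $Y'$, so we may take both to be affine. Then $\cX'$ is adequately affine, $\widetilde Y = \Spec\Gamma(\cX')$, and Lemma \ref{lem-functions} applies.
\end{proof}

The next remark and example concern the neighborhood condition discussed in the introduction. They are not used elsewhere.

\begin{remark}\label{rem-neighborhood}
Suppose in (3) that $\phi$ is of finite type and $Y'$ is locally Noetherian. By Theorem \ref{thm-finiteness}, the integral morphism $\widetilde Y \to Y'$ is finite. The kernel and cokernel of $\oh_{Y'} \to \phi'_*\oh_{\cX'}$ are then coherent. Their stalks vanish at the points of characteristic $0$, so $\widetilde Y \to Y'$ is an isomorphism over a neighborhood of these points.
\end{remark}

\begin{example}\label{ex-neighborhood}
In general there is no such neighborhood. Let $G=\SL_{2,\ZZ}$; the stack $BG$ is adequately affine by Seshadri's theorem (see \cite{seshadri} and \cite{fvdk}). For each prime $p$, let $M_p$ be the dual of $\Sym^{2p-2}\ZZ^2$. Then $M_p^G=0$, since $M_p \otimes \QQ$ is irreducible and non-trivial. On the other hand $(M_p/pM_p)^G \ne 0$, since the part of degree $2p-2$ of $\FF_p[x,y]/(x^p,y^p)$ is a one-dimensional, hence trivial, representation.

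Put $M=\bigoplus_p M_p$ and form the square-zero extensions $\ZZ \oplus M$ and $A'=\ZZ \oplus \bigoplus_p \FF_p$. The stack $\cX=[\Spec(\ZZ \oplus M)/G]$ has adequate moduli space $\Spec\ZZ$. The cokernel of $A' \to \Gamma(\cX_{A'})$ is $(M \otimes A')^G$, which has non-zero $p$-torsion for every $p$. As $\Spec A' \to \Spec \ZZ$ is a homeomorphism, this cokernel vanishes on no non-empty open subset of $\Spec A'$.
\end{example}

\subsection{Geometric properties}

\begin{thm}\label{thm-geometry}
An adequate moduli space $\phi\colon \cX \to Y$ is surjective, universally closed and universally submersive. If $k$ is an algebraically closed field and $x_1,x_2 \in \cX(k)$, then $\phi(x_1)=\phi(x_2)$ if and only if the closures of $x_1$ and $x_2$ in $\cX \times_{\ZZ} k$ meet.
\end{thm}

\begin{proof}
The first two properties are \'etale-local on $Y$, so they follow from Lemma \ref{lem-closed}. Together they imply the third.

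The rational points $y_i\colon \Spec k \to Y \times_{\ZZ} k$ defined by $\phi(x_i)$ are closed immersions: on an affine \'etale chart, each becomes the inclusion of finitely many distinct rational points. Hence the fiber $\cX_{y_i}$ is closed in $\cX \times_{\ZZ} k$ and contains the closure of $x_i$. If $y_1 \ne y_2$, the two fibers are disjoint. If $y_1=y_2$, the common fiber is adequately affine, and its ring of functions is local by Proposition \ref{prop-base-change}(3). The closures then meet by Lemma \ref{lem-separate}.
\end{proof}

\section{Finiteness results}

\subsection{Historical context}
Finite generation of invariants was proved for geometrically reductive groups over a field by Nagata \cite{nagata}, and for reductive group schemes over a universally Japanese base by Seshadri \cite{seshadri}. Chevalley groups over any Noetherian ring are treated in \cite{fvdk}. These proofs pass through the graded algebra of a linear representation, which a general stack does not provide. Fogarty \cite{fogarty} and Hashimoto \cite{hashimoto-quot} instead descended finite type along the quotient map. Hashimoto \cite{hashimoto-pure} used flattening to do so for pure subalgebras, and Alper and de Jong used it for universal submersions onto a Noetherian scheme (\cite[Theorem 6.2.1]{alper}, \cite[Theorem 12.5]{adj}).

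Our argument has several antecedents. Passing from all valuations to a single projective model by compactness is Zariski's method \cite{zariski}. Bounding a ring by the functions on a projective model is also the last step of \cite[Theorem 6.2.1]{alper}, and valuation rings are lifted, after an extension, in \cite[\S 12]{adj}. Lemma \ref{lem-section} is known; it follows, for instance, from Robinson's model completeness theorem for algebraically closed valued fields \cite{robinson}. We include a direct proof. The reduction to domains is a variant of the Noetherian inductions in \cite{nagata} and \cite[\S 6.3]{alper}.

\subsection{General results about valuation rings}
A field counts as a valuation ring of itself.

\begin{thm}\label{thm-criterion}
Let $R$ be a Noetherian ring and $A$ an $R$-algebra contained in a field $K$. Suppose that every valuation ring $V$ of $K$ containing $A$ has a finite subset $E$ with $A \subseteq R[E]$. Then $A$ is finitely generated over $R$.
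\end{thm}

\begin{proof}
The valuation rings of $K$ form a closed subset of the product $\{0,1\}^K$, because each instance of the axioms involves finitely many elements of $K$. They therefore form a compact space. By hypothesis, it is covered by the open sets
$$\{V : a \notin V\} \quad (a \in A), \qquad \{V : E \subseteq V\} \quad (E \subseteq K \text{ finite},\ A \subseteq R[E]).$$
A finite subcover yields a finitely generated $R$-subalgebra $A_0 \subseteq A$ and finite sets $E_1,\dots,E_m$, with $A \subseteq R[E_i]$ for each $i$, such that every valuation ring containing $A_0$ contains some $E_i$.

Write $\bigcup_i E_i=\{e_1,\dots,e_n\}$, and let $Z$ be the reduced closure of the $K$-point $(e_1,\dots,e_n)$ in $(\PP^1_{A_0})^n$. It is an integral scheme whose local rings are $A_0$-subalgebras of $K$. Let $z \in Z$. For each $j$, either $e_j \in \oh_{Z,z}$, or the $j$th coordinate of $z$ is $\infty$ and $e_j^{-1} \in \fm_z$. Choose a valuation ring $V$ of $K$ dominating $\oh_{Z,z}$, and an $i$ with $E_i \subseteq V$. The second alternative is impossible for $e_j \in V$, so $A \subseteq R[E_i] \subseteq \oh_{Z,z}$. Consequently
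$$A \subseteq \bigcap_{z \in Z}\oh_{Z,z} = \Gamma(Z),$$
and $A$ is a finite $A_0$-module by (F1).
\end{proof}

\begin{lem}\label{lem-section}
Let $(V,\fm)$ be a valuation ring with algebraically closed fraction field. If $C$ is a finitely generated, torsion-free $V$-algebra with $\fm C \neq C$, there is a $V$-algebra homomorphism $C \to V$.
\end{lem}

\begin{proof}
The field $k=V/\fm$ is algebraically closed, so the Nullstellensatz gives a $V$-algebra homomorphism $\pi\colon C \to k$. A minimal prime of $C$ consists of zero-divisors and so meets $V$ in $0$. Dividing by one contained in $\ker\pi$, we may assume that $C=V[c_1,\dots,c_n]$ is a domain containing $V$. Consider the graded domain
$$D=V[t,c_1t,\dots,c_nt] \subseteq C[t],$$
and let $\pi'\colon D \to k$ be given by $\pi$ and $t \mapsto 1$.

Choose $y_1,\dots,y_d \in D$ of degree one, with $d$ minimal, such that $D$ is integral over $P=V[y_1,\dots,y_d]$. We claim that $P$ is a polynomial ring in the $y_i$. Otherwise they satisfy a non-zero homogeneous relation $F$. After division by a coefficient of least valuation, $F$ is non-zero modulo $\fm$. As $k$ is infinite, $F(\lambda_1,\dots,\lambda_{d-1},1)$ is a unit for some $\lambda_i \in V$. The relation then makes $y_d$ integral over $V[y_i-\lambda_iy_d : i<d]$, contradicting minimality.

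Thus $P$ is a normal domain, and $\pi'|_P$ lifts to a $V$-algebra homomorphism $\tau\colon P \to V$. By going-down \cite[Theorem 5.16]{am}, there is a prime $\fq \subseteq \ker\pi'$ of $D$ lying over $\ker\tau$. The domain $D/\fq$ is an integral extension of $V$, and hence equals $V$. The resulting map $D \to V$ lifts $\pi'$, so it sends $t$ to a unit. It therefore extends to $D[t^{-1}]$, which contains $C$.
\end{proof}

\subsection{The main finiteness result}

\begin{prop}\label{prop-domain}
Let $\cX$ be an adequately affine stack of finite type over a Noetherian ring $R$. If $A=\Gamma(\cX)$ is a domain, then it is finitely generated over $R$.
\end{prop}

\begin{proof}
Let $K$ be an algebraic closure of the fraction field of $A$, and let $V \supseteq A$ be a valuation ring of $K$. Let $\cZ$ be the scheme-theoretic image of $\cX_K \to \cX_V$. By Lemma \ref{lem-closed}, the image of $\cZ$ in $\Spec V$ contains the generic point and is closed. Hence $\cZ$ meets the closed fiber.

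Choose a smooth presentation $\Spec B \to \cX$; the ring $B$ is finitely generated over $R$. Its restriction to $\cZ$ is, by flatness, the spectrum of the image $C$ of $B \otimes_A V \to B \otimes_A K$. This is a finitely generated, torsion-free $V$-algebra with non-empty closed fiber. Lemma \ref{lem-section} now gives an $A$-algebra homomorphism $B \to C \to V$. Its image is a finitely generated $R$-algebra between $A$ and $V$, so Theorem \ref{thm-criterion} applies.
\end{proof}

\begin{thm}\label{thm-finiteness}
Let $\phi\colon \cX \to Y$ be an adequate moduli space over a locally Noetherian algebraic space $S$. If $\cX$ is of finite type over $S$, then so is $Y$, and $\phi_*$ takes coherent sheaves to coherent sheaves.
\end{thm}

\begin{proof}
We may assume $S=\Spec R$. Then $Y$ is quasi-compact because $\phi$ is surjective, and after an \'etale base change $Y=\Spec A$. Call a coherent sheaf $\cF$ \emph{small} if $\Gamma(\cX,\cF)$ is a finite module over some finitely generated $R$-subalgebra of $A$. It suffices to show that every $\cF$ is small, since the case $\cF=\oh_{\cX}$ gives the finite generation of $A$.

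An extension of small sheaves is small, because $\Gamma$ is left exact and finitely generated $R$-algebras are Noetherian. So the quotient $\cG$ of $\cF$ by a maximal small subsheaf has no non-zero small subsheaf. Suppose $\cG \ne 0$. Then $\cG$ is not small, so it has non-zero global sections. Choose one, $s$, whose annihilator $\cI \subseteq \oh_{\cX}$ is maximal, and put $D=\Gamma(\cX,\oh_{\cX}/\cI)$.

For $0 \neq a \in D$, the non-zero section $as$ has annihilator $\cI$ by maximality. Thus multiplication by $a$ is injective on $\oh_{\cX}/\cI$, and $D$ is a domain. By Proposition \ref{prop-domain}, applied to the closed substack defined by $\cI$, the $R$-algebra $D$ has finitely many generators. Each has a power which lifts to $A$, and $D$ is finite over the $R$-algebra generated by these lifts. Hence $\oh_{\cX}s \cong \oh_{\cX}/\cI$ is a non-zero small subsheaf of $\cG$, a contradiction.
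\end{proof}

\section{Uniqueness of adequate moduli spaces}

\subsection{The henselian case}
The next lemma is our substitute for the results on henselian pairs in \cite[\S 3]{ahr}.

\begin{lem}\label{lem-henselian}
Let $\cX$ be adequately affine, with $A=\Gamma(\cX)$ a strictly henselian local ring. Let $\cX \to Z$ be a morphism to an algebraic space, and let $W \to Z$ be \'etale with $W$ affine. If $\cW=\cX \times_Z W \to \cX$ is surjective, then it has a section.
\end{lem}

\begin{proof}
By (F4), $\cW$ is open in a stack $\cX'$ integral over $\cX$. This stack is adequately affine; put $A'=\Gamma(\cX')$. By Lemma \ref{lem-closed}, $\cX'$ surjects onto $\Spec A'$ and is universally closed over $A$. Hence $A'$ is integral over $A$ by (F2).

Let $x$ be a closed point of $\cX$ (F5). It lies over the closed point of $\Spec A$. Over the reduced closed substack $\{x\}$, the morphism $\cW \to \cX$ is finite by (F3). So the non-empty fiber $\cW_x$ is closed in $\cX'$, and Lemma \ref{lem-separate} gives $f \in A'$ which is $1$ on $\cW_x$ and vanishes at all points outside $\cW$.

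The finite $A$-algebra $A[f]$ is a product of local rings. The factors in which $f$ is a unit define an open and closed substack $\cU \subseteq \cX'$ contained in $\cW$. It contains $\cW_x$, whose points map to maximal ideals of $A[f]$ not containing $f$. Being \'etale and integral, $\cU \to \cX$ is finite \'etale. Since $\cX$ is connected, $\cU$ has finitely many connected components, and we replace it by one of them.

It remains to show that $\cU \to \cX$ has degree one. The ring $\Gamma(\cU)$ is a direct factor of $A'$, so it is integral over $A$, and it has no non-trivial idempotents. As $A$ is strictly henselian, $\Gamma(\cU)$ is local and its residue field is purely inseparable over that of $A$. Let $\Spec k \to \cX$ be a geometric point at $x$. Any two lifts of it to $\cU$ induce the same $A$-algebra homomorphism $\Gamma(\cU) \to k$. Since $W$ is affine, $\cU \to W$ factors through $\Spec\Gamma(\cU)$, so the two lifts have the same image in $W(k)$. As $\cU \subseteq \cX \times_Z W$, they coincide.
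\end{proof}

\subsection{Universality}

\begin{thm}\label{thm-universal}
If $\phi\colon \cX \to Y$ is an adequate moduli space and $Z$ is an algebraic space, then $\Hom(Y,Z) \to \Hom(\cX,Z)$ is bijective.
\end{thm}

\begin{proof}
Suppose that two morphisms $Y \to Z$ agree on $\cX$. Their equalizer $E \to Y$ is a monomorphism of finite type through which $\phi$ factors. By Theorem \ref{thm-geometry}, $\cX=\cX \times_Y E \to E$ is surjective and $\phi$ is universally closed. Hence $E \to Y$ is universally closed, and so is a closed immersion by (F2). Its ideal maps to zero in $\phi_*\oh_{\cX}=\oh_Y$. Thus $E=Y$, which proves injectivity.

Now let $\psi\colon \cX \to Z$ be given. Injectivity holds after every \'etale base change on $Y$, so local factorizations of $\psi$ glue. We may therefore work \'etale-locally near a point $y$ of $Y$, with $Y$ affine. Choose an affine scheme $W$ and an \'etale morphism $W \to Z$ whose image contains that of $\psi$. By Proposition \ref{prop-base-change}(1) and Lemma \ref{lem-henselian}, the morphism $\cX \times_Z W \to \cX$ acquires a section over the strict henselization of $Y$ at $y$. This morphism is finitely presented and $\cX$ is quasi-compact and quasi-separated, so the section is defined over an affine \'etale neighborhood $Y'$ of $y$. It gives a lift $\cX_{Y'} \to W$ of $\psi$. Since $W$ is affine, the lift factors through $\Spec\Gamma(\cX_{Y'})=Y'$.
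\end{proof}

\end{document}
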